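# Exact Separation of Weak Localization from Coherent Backscattering in a Multimode Wire

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve a white-noise model of a disordered wire whose modes have arbitrary velocities, with and without time-reversal symmetry. For weak disorder the reflection matrix of a long absorbing wire is distributed exactly as $B(1+B^\dagger B)^{-1/2}$, where $B$ is the Gaussian single-scattering amplitude. This law conserves current and contains interference to all orders. From it we obtain the weak localization correction to each individual reflection coefficient in closed form, with an error bound. Every off-diagonal correction is negative. The weight of the coherent backscattering peak exceeds the net effect by the mean square of Chandrasekhar's $H$ function. This factor is at least four for weak absorption and depends on the velocities, although the net effect does not. The same method gives all Lyapunov exponents of the lossless wire at any strength of disorder. For weak disorder they are rational functions of the velocities, and breaking time-reversal symmetry moves each one exactly halfway to the next lower one.

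## I. Introduction

Time-reversal (TR) symmetry has two familiar consequences for waves in a random medium. It doubles the average intensity returned to the incident mode, which is coherent backscattering (CB). It also increases the total reflection, which is weak localization (WL). Both are usually explained by the interference of a path with its reverse, and this suggests that the second effect is just the weight of the first.

Hastings, Stone and Baranger [1] showed that it is not. They constructed a current-conserving set of diagrams for a wire with a white-noise potential. The diagonal reflection coefficients $R_{ii}$ gain a total of roughly 1, while the total reflection gains only $1/3$, so the off-diagonal coefficients must decrease. They could not calculate this decrease mode by mode. Reflection involves paths only a few mean free paths long, for which the diffusion approximation violates current conservation and produces errors of order unity.

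Later work has explained the origin of the off-diagonal terms. Their semiclassical counterparts are now known [2], and the conservation of flux in the optical problem has been analyzed at leading order [3,4]. Explicit values of $\langle R_{ij}\rangle$ are available in the theory of Dorokhov, Mello, Pereyra and Kumar (DMPK) [5,6], which has also been solved for long absorbing wires [7,8]. That theory assumes equivalent modes, and so discards the dependence on $i$ and $j$ that is at issue. For inequivalent modes even the weak-disorder Lyapunov exponents have been expressed through a stationary distribution that was left undetermined or assumed to be uniform [9].

Two recent papers go beyond weak disorder. Fyodorov [10] found the stationary distribution of the admittance for a matrix white-noise potential. Grabsch [11] found all the Lyapunov exponents of that model when TR symmetry is broken. The model in both papers gives every mode the same velocity.

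Here we allow arbitrary velocities and treat both symmetry classes. Section III extends the stationary distributions of Refs. [10,11] and shows that for weak disorder the reflection matrix is a simple function of a Gaussian matrix. Section IV uses this to solve the problem left open in Ref. [1] for a long absorbing wire; the main results are Eqs. (19) and (26). Section V gives the exact effect of TR symmetry on the decay of the conductance. To our knowledge none of these results was previously known for a general set of velocities.

## II. The White-Noise Model with Unequal Velocities

We set $\hbar=m=1$. The amplitudes of the $N$ transverse modes form a vector obeying

$$\psi''=\left[2V(x)-v^2-i\Gamma\right]\psi . \tag{1}$$

Here $v$ is diagonal, $v_i^2=2(\varepsilon_f-E_i)$, the $E_i$ are arbitrary thresholds, and $\Gamma$ is a uniform absorption rate. Until Sec. V all the modes propagate. The potential is a Hermitian Gaussian matrix with zero mean and

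$$\langle V_{ij}(x)V_{kl}(x')\rangle=\sigma\,(\delta_{il}\delta_{jk}+\theta\,\delta_{ik}\delta_{jl})\,\delta(x-x'). \tag{2}$$

With TR symmetry $V$ is real, $\beta=1$ and $\theta=1$. Without it $\beta=2$ and $\theta=0$. We define

$$W=\sum_j\frac1{v_j},\quad \frac1\tau=2\sigma W,\quad \omega=\frac1{1+\Gamma\tau},\quad \kappa=\frac{\omega}{2W},\quad \mu_i=\frac{\Gamma v_i}{\sigma}. \tag{3}$$

Thus $\tau$ is the elastic time, $\omega$ is the albedo, and $\kappa\mu_i=(1-\omega)v_i$. By *weak disorder* we mean the limit $\sigma,\Gamma\to0$ at fixed $v$ and $\omega$.

The probability of scattering from mode $i$ to mode $j\ne i$ is $\sigma/v_iv_j$ per unit length. This is the same as for the scalar white noise of Ref. [1], with $\sigma=c_iu^2/L_y$. In a thin wire with generic wave numbers, correlations between distinct elements of a scalar potential average out or affect only phases (see Ref. [12] for limits of this kind). The one remaining difference concerns $V_{ii}$, whose variance between hard walls is $3\sigma/2$ rather than $2\sigma$. Adding a $y$-independent white noise of strength $\sigma/2$ removes it. These remarks only motivate the model: everything below is derived from Eqs. (1) and (2).

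Let the wire occupy $0<x<L_x$, with waves incident from the right. The reflection matrix $r$ gives $R_{ij}=|r_{ij}|^2$. At $x=L_x$ the $N\times N$ matrix of scattering solutions satisfies

$$\Psi=v^{-1/2}(1+r),\qquad \Psi'=-iv^{1/2}(1-r). \tag{4}$$

Write the admittance as $Z=\Psi'\Psi^{-1}=X-iP$, with $X$ and $P$ Hermitian (real for $\beta=1$). The inward current is $\Psi^\dagger P\Psi$, which equals $1-r^\dagger r$ at $x=L_x$. Current conservation reads $(\Psi^\dagger P\Psi)'=\Gamma\Psi^\dagger\Psi$. Hence $\Psi$ stays invertible and $P$ stays positive.

## III. Exact Stationary Distributions

### A. Equations of Motion

We treat two processes together. The first determines reflection and the second determines the Lyapunov exponents. Put $U=2V-v^2$ and $n_\beta=\beta N+2-\beta$.

The first process is the admittance, for which Eq. (1) gives $X'=U-X^2+P^2$ and $P'=\Gamma-XP-PX$. For it we define matrices $a,b,c$, a number $\zeta$ and a reference measure $d\nu$ by

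$$a=P^{-1},\quad b=aX,\quad c=P+XaX,\quad \zeta=1,\quad d\nu=dX\,da .$$

The second process is a *frame*: a pair $\Phi,\Pi$ of $N\times k$ matrices, $k\le N$, which together have rank $k$. They are real for $\beta=1$, and their Wronskian $\Omega=\Phi^\dagger\Pi-\Pi^\dagger\Phi$ vanishes. They evolve according to

$$\Phi'=\Pi-\tfrac12\Gamma\,\Phi\Phi^\dagger\Phi,\qquad \Pi'=U\Phi-\tfrac12\Gamma\,\Pi\Phi^\dagger\Phi . \tag{5}$$

The solution has the form $\Phi=\Phi_0C$, $\Pi=\Phi_0'C$, where $\Phi_0''=U\Phi_0$ is the *lossless* wave equation and

$$C'=-\tfrac12\Gamma\,C\,\Phi^\dagger\Phi,\qquad (CC^\dagger)^{-1}=1+\Gamma\int_0^x\Phi_0^\dagger\Phi_0\,dx . \tag{6}$$

It therefore exists for all $x$ and remains a frame. For this process we define

$$a=\Phi\Phi^\dagger,\quad b=\Phi\Pi^\dagger,\quad c=\Pi\Pi^\dagger,\quad \zeta=0,\quad d\nu=\delta(\Omega)\,d\Phi\,d\Pi .$$

In both cases $ac=b^2+\zeta$, the matrix $ba$ is Hermitian, and

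$$a'=b+b^\dagger-\Gamma a^2,\qquad b'=c+aU-\Gamma ab,\qquad c'=Ub+b^\dagger U-\Gamma(b^\dagger b-\zeta). \tag{7}$$

Moreover, for any $U$, both flows have divergence $-\Gamma n_\beta\,\mathrm{Tr}\,a$ with respect to $d\nu$. For the admittance this follows because the map $M\mapsto MY+YM$ on Hermitian (or real symmetric) matrices has trace $n_\beta\mathrm{Tr}\,Y$. The terms $-X^2$ in $X'$ and $aX+Xa$ in $a'$ then cancel in the divergence, leaving the contribution of $-\Gamma a^2$.

For the frame, the divergence of Eq. (5) in the flat measure is $-\frac12\Gamma(2\beta N+\beta k+2-\beta)\mathrm{Tr}\,a$. The Wronskian obeys $\Omega'=-\frac12\Gamma\{\Phi^\dagger\Phi,\Omega\}$, a linear map of trace $-\frac12\Gamma(\beta k+\beta-2)\mathrm{Tr}\,a$. The factor $\delta(\Omega)$ subtracts the second expression from the first, which gives the stated value.

### B. Solution of the Fokker–Planck Equation

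Both processes have a stationary distribution proportional to $e^{-\alpha F}d\nu$, where

$$F=\mathrm{Tr}\left[c+v^2a-\Gamma ab+\tfrac13\Gamma^2a^3\right],\qquad \alpha=\frac{\beta\Gamma}{4\sigma}. \tag{8}$$

For equal velocities $F$ is the exponent found by Fyodorov [10]. Its version for frames corresponds, when $\beta=2$, to the one found by Grabsch [11]. The point of the following proof is that $v^2$ cancels and so may be any matrix.

The two algebraic relations above show that $\mathrm{Tr}\,ab$, $\mathrm{Tr}\,a^2b$ and $\mathrm{Tr}\,b^2$ are real. With $V=0$, Eq. (7) gives

$$\begin{aligned}
\mathrm{Tr}(c+v^2a)'&=-\Gamma\,\mathrm{Tr}(b^\dagger b+v^2a^2-\zeta),\\
\mathrm{Tr}(ab)'&=\mathrm{Tr}(2b^2+b^\dagger b-v^2a^2+\zeta-2\Gamma a^2b),\\
\tfrac13\mathrm{Tr}(a^3)'&=\mathrm{Tr}(2a^2b-\Gamma a^4).
\end{aligned}$$

These combine to $F'=-\Gamma\,\mathrm{Tr}\,Y^2$, where $Y=b+b^\dagger-\Gamma a^2$.

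Let $\nabla_V$ be the derivative along the part of the flow that is linear in $V$. This part preserves $d\nu$. We have $\nabla_VF=2\,\mathrm{Tr}\,VY$ and $\nabla_V^2F=8\,\mathrm{Tr}\,aV^2$. Averaging with the covariance (2), without its delta function, gives

$$\langle(\nabla_VF)^2\rangle=\frac{8\sigma}{\beta}\mathrm{Tr}\,Y^2,\qquad \langle\nabla_V^2F\rangle=\frac{8\sigma}{\beta}\,n_\beta\mathrm{Tr}\,a .$$

The Fokker–Planck operator therefore multiplies $e^{-\alpha F}$ by

$$\frac{\alpha^2}2\langle(\nabla_VF)^2\rangle-\frac\alpha2\langle\nabla_V^2F\rangle+\alpha F'+\Gamma n_\beta\mathrm{Tr}\,a
=\Big(\frac{4\sigma\alpha}{\beta}-\Gamma\Big)\big(\alpha\,\mathrm{Tr}\,Y^2-n_\beta\mathrm{Tr}\,a\big),$$

and this vanishes. We check in Secs. III C and V that the densities are normalizable. A normalizable solution of the stationary Fokker–Planck equation is an invariant distribution for any diffusion that has smooth coefficients and exists for all $x$ [13]. This proves Eq. (8).

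The admittance of a long wire converges to this distribution, by a contraction argument of the kind used in Ref. [10]. Let $Z_1$ be the physical admittance and $Z_2$ a stationary one driven by the same potential. Their difference $\Delta$ obeys $\Delta'=-Z_1\Delta-\Delta Z_2$. Since $a'+\Gamma a^2=aZ+Z^\dagger a=Za+aZ^\dagger$, we find

$$\mathrm{Tr}(\Delta^\dagger a_1\Delta a_2)'=-\Gamma\,\mathrm{Tr}(\Delta^\dagger a_1^2\Delta a_2+\Delta^\dagger a_1\Delta a_2^2).$$

The trace on the left decays at a rate at least $\Gamma$ times the lowest eigenvalue of $a_2$. That eigenvalue is a positive stationary process, so its integral diverges and the trace tends to zero. The trace is at least $\|\Delta\|^2/[\|P_2\|(\|P_2\|+\|\Delta\|)]$, so $\Delta\to0$ in probability.

### C. The Reflection Matrix at Weak Disorder

Define a matrix $B$, symmetric when $\beta=1$, by

$$r=B\,(1+B^\dagger B)^{-1/2}. \tag{9}$$

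For a semi-infinite wire with weak disorder, *$B$ is a circular complex Gaussian matrix* with

$$\langle B_{ij}B_{kl}^*\rangle=S_{ij}(\delta_{ik}\delta_{jl}+\theta\,\delta_{il}\delta_{jk}),\qquad S_{ij}=\frac1{\mu_i+\mu_j}. \tag{10}$$

This holds for every $N$ and every $0<\omega<1$.

To prove it, note that $a=\Psi(1-r^\dagger r)^{-1}\Psi^\dagger$ and $c=ZaZ^\dagger$. Equation (4) then gives

$$F_0\equiv\mathrm{Tr}(c+v^2a)=2\,\mathrm{Tr}\,v\,(1+BB^\dagger+B^\dagger B).$$

The measure $d\nu$ equals $(\det P)^{-n_\beta}dX\,dP$. The map (4) carries it into a constant times $\det(1-r^\dagger r)^{-n_\beta}dr$ [14]. In terms of the eigenvalues $R_n$ of $r^\dagger r$, the flat measure $dr$ is $\prod_{m<n}|R_m-R_n|^\beta\prod dR_n$ times Haar measure on the singular vectors. The substitution $R_n=\lambda_n/(1+\lambda_n)$ produces a factor $\prod(1+\lambda_n)^{-n_\beta}$, which cancels the determinant. Thus $d\nu\propto dB$, and $e^{-\alpha F_0}d\nu$ is the Gaussian (10).

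In the weak-disorder limit $\alpha$ is fixed and $F\to F_0$. Furthermore

$$\mathrm{Tr}\,a\left(X^2-\Gamma aX+\tfrac13\Gamma^2a^2\right)=\mathrm{Tr}\,a\left[\tfrac14X^2+\tfrac13(\Gamma a-\tfrac32X)^2\right],$$

so $F\ge F_0/4$. The density is therefore normalizable, and dominated convergence completes the proof.

Equation (10) has a simple meaning. The probability of reflection by a single scattering, for $i\neq j$, is

$$\int_0^\infty dx\,\frac{\sigma}{v_iv_j}\,e^{-\Gamma x(1/v_i+1/v_j)}=S_{ij}.$$

So $B$ is distributed as the first Born approximation to $r$. That approximation can return more current than is incident, and Eq. (9) corrects this. In doing so it generates all ladder and crossed diagrams with their exact weights. For equal velocities one recovers the Laguerre ensemble of Ref. [7].

## IV. Effect of Time-Reversal Symmetry on the Reflection Coefficients

### A. An Exact Equation for $\langle R_{ij}\rangle$

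Throughout this section the disorder is weak. Introduce the absorption matrices $A=1-rr^\dagger=(1+BB^\dagger)^{-1}$ and $\tilde A=1-r^\dagger r$. For every $N$,

$$\langle R_{ij}\rangle=S_{ij}\left\langle A_{ii}\tilde A_{jj}+\theta\,|A_{ij}|^2\right\rangle,\qquad \sum_j\langle R_{ij}\rangle=1-\langle A_{ii}\rangle . \tag{11}$$

The second equation is current conservation. To prove the first, write $B=\sum_n\lambda_n^{1/2}\,e_n\tilde e_n^{\,T}$ in terms of singular vectors, with $\tilde e_n=e_n$ when $\beta=1$. The Gaussian weight depends only on $BB^\dagger$ and $B^\dagger B$. The terms of this sum therefore carry independent uniform phases, and

$$\langle R_{ij}\rangle=\Big\langle\sum_n\frac{\lambda_n}{1+\lambda_n}|e_{ni}|^2|\tilde e_{nj}|^2\Big\rangle=\langle B_{ij}(B^\dagger A)_{ji}\rangle .$$

Now integrate by parts in $B_{ij}$. A variation of $B^\dagger$ alone gives $\delta(B^\dagger A)=\tilde A\,\delta B^\dagger A$. Using Eq. (10), and $\tilde A=A^T$ for $\beta=1$, we obtain Eq. (11).

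For $\beta=1$ and $i=j$ the two terms in Eq. (11) are identical, and this is the CB doubling. Current conservation then forces a change in $\langle A_{ii}\rangle$, which enters every off-diagonal coefficient.

### B. The Ladder Sum

We now take $N$ large at fixed $0<\omega<1$. We assume that

$$\frac1N\sum_j\left(v_{\max}/v_j\right)^{3/2}\ \text{ stays bounded}. \tag{12}$$

This allows grazing modes. It holds for a two-dimensional strip unless $\varepsilon_f$ is very close to a threshold. It makes $\mu_i$ of order $Nv_i/v_{\max}$.

At leading order the averages in Eq. (11) factorize, and $\langle A_{ii}\rangle$ is the positive solution $m_i$ of

$$\frac1{m_i}=1+\sum_jS_{ij}m_j . \tag{13}$$

The substitution $m_i=\sqrt{1-\omega}\,H_i$ turns this into Chandrasekhar's equation, $1/H_i=\sqrt{1-\omega}+\kappa\sum_jH_j/(v_i+v_j)$. Its solution is [15]

$$\ln H_i=-\frac{v_i}\pi\int_0^\infty\frac{\ln[1-L_0(q)]}{1+v_i^2q^2}\,dq,\qquad L_0(q)=\omega\,\overline{(1+v^2q^2)^{-1}} . \tag{14}$$

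The bar denotes the average over modes with weights $1/Wv_j$. The function $L_0$ is the Fourier transform of one rung of the ladder in an infinite wire. The classical reflection coefficients are

$$K_{ij}=m_iS_{ij}m_j=\frac{\kappa H_iH_j}{v_i+v_j}. \tag{15}$$

The Appendix carries the expansion one order further. With errors $O(\mu_i^{-3/2})$ in the first line and $O(\mu_i^{-3/2}+\mu_j^{-3/2})$ in the second, it proves that

$$\langle A_{ii}\rangle=\langle\tilde A_{ii}\rangle= m_i(1+\epsilon_i),\qquad [(1+K)\epsilon]_i=-\theta\,[K(1-K^2)^{-1}]_{ii}, \tag{16}$$

$$\langle A_{ii}\tilde A_{jj}\rangle=\langle A_{ii}\rangle\langle\tilde A_{jj}\rangle,\qquad\langle|A_{ij}|^2\rangle= m_im_j[(1-K^2)^{-1}]_{ij}\qquad(i\ne j). \tag{17}$$

It also shows that $\langle R_{ii}\rangle=(1+\theta)K_{ii}[1+O(1/\mu_i)]$.

### C. Closed Form of the Off-Diagonal Correction

The matrix inverses in Eqs. (16) and (17) can be evaluated. The result, for $i\ne j$, is

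$$\langle R_{ij}\rangle=K_{ij}\left[1+O(\mu_i^{-3/2}+\mu_j^{-3/2})\right]+\theta\,\delta R_{ij}, \tag{18}$$

$$\delta R_{ij}=-\frac{\kappa^2}{2}H_iH_j\left[\frac1{v_iv_j}+\frac{v_i+v_j}{\pi}\int_0^\infty\frac{L_0(q)}{1-L_0(q)}\,\frac{q^2\,dq}{(1+v_i^2q^2)(1+v_j^2q^2)}\right]. \tag{19}$$

For modes that are not grazing, $\delta R_{ij}$ is of order $N^{-2}$ and the error is $O(N^{-5/2})$. The correction is *negative for every pair of modes*. It contains the full ladder sum, with no diffusion approximation.

The derivation rests on three identities. Regard $m$ as a column vector and $\mu$ as a diagonal matrix. Let $\mathbf 1$ be the vector of ones, and let $\chi_i=\partial\ln m_i/\partial\ln\Gamma$ at fixed $\sigma$. Then

$$\mu K+K\mu=mm^T,\qquad (1-K)\mathbf 1=m,\qquad (1+K)\chi=\mathbf 1-m . \tag{20}$$

These are, in order, the definition of $K$, Eq. (13), and the derivative of Eq. (13). Since $\partial\ln\omega/\partial\ln\Gamma=-(1-\omega)$, Eq. (14) gives

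$$\chi_i=1-\frac\omega2-\kappa\mu_i\varphi_i,\qquad \varphi_i=\frac1{v_i}+\frac1\pi\int_0^\infty\frac{L_0}{1-L_0}\,\frac{dq}{1+v_i^2q^2}. \tag{21}$$

Put $E^\pm=(1\pm K)^{-1}$ and $p=\mathbf 1-2\chi$. Equation (20) gives $E^-m=\mathbf 1$ and $E^+m=p$. Its first identity can be written $(1+K)\mu-\mu(1-K)=mm^T$. Multiplying by $E^+$ on the left and $E^-$ on the right yields

$$\mu_iE^-_{ij}-\mu_jE^+_{ij}=p_i .$$

We subtract from this its transpose, and separately set $i=j$. The two results are

$$[(1-K^2)^{-1}]_{ij}=\frac{p_i-p_j}{2(\mu_i-\mu_j)}=\kappa\,\frac{v_i\varphi_i-v_j\varphi_j}{v_i-v_j},\qquad [K(1-K^2)^{-1}]_{ii}=\frac{p_i}{2\mu_i}. \tag{22}$$

The first formula holds for $i\ne j$ and extends to equal velocities by continuity.

To solve Eq. (16) we need a sum rule. Let $J=\sum_jm_j/\mu_j$. Dividing the second identity of Eq. (20) by $\mu_i$ and summing gives $J+J^2/2=\sum_i1/\mu_i$. This is the same as $(1+J)^2=1/(1-\omega)$. Differentiating with respect to $\ln\Gamma$ and inserting Eq. (21), we find

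$$\kappa\sum_jm_j\varphi_j=\frac\omega2 . \tag{23}$$

Next, the first identity of Eq. (20) gives $\mu(1+K)\mu^{-1}=1-K+mm^T\mu^{-1}$. Apply this to the vector $\kappa\mu\varphi=(1-\omega/2)\mathbf 1-\chi$. The operator $1-K$ produces $p-\omega m/2$, and by Eq. (23) the last term produces $\omega m/2$. Hence $(1+K)\kappa\varphi=\mu^{-1}p$. Comparison with Eqs. (16) and (22) shows that

$$\epsilon_i=-\tfrac12\theta\kappa\varphi_i . \tag{24}$$

Substituting into Eq. (11), we obtain

$$\delta R_{ij}=\kappa K_{ij}\left[\frac{v_i\varphi_i-v_j\varphi_j}{v_i-v_j}-\frac{\varphi_i+\varphi_j}2\right]=\frac{\kappa^2}2H_iH_j\,\frac{\varphi_i-\varphi_j}{v_i-v_j},$$

which is Eq. (19).

For the velocities of a two-dimensional strip the integral becomes elementary. Put $v_i=v_f\cos\vartheta_i$ and $s_i=\sin\vartheta_i$. At large $N$ we have $\kappa=\omega v_f/\pi N$ and $L_0=\omega(1+v_f^2q^2)^{-1/2}$. We then let $\omega\to1$ and change variable to $v_fq(1+v_f^2q^2)^{-1/2}$, with the result

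$$\delta R_{ij}=-\frac{H_iH_j}{2\pi^2N^2}\left[\frac1{\cos\vartheta_i\cos\vartheta_j}+\frac12+\frac{s_i\,\mathrm{artanh}\,s_i-s_j\,\mathrm{artanh}\,s_j}{\pi(\cos\vartheta_j-\cos\vartheta_i)}\right]. \tag{25}$$

The flux that feeds the CB peak is thus not removed in proportion to the classical background (15). The relative depletion grows toward grazing angles.

### D. Weight of the Peak and Net Effect

Let $\delta R_D$ be the increase of $\sum_i\langle R_{ii}\rangle$ due to TR symmetry, and $\delta R$ the increase of $\sum_{ij}\langle R_{ij}\rangle$. The first equals $\sum_iK_{ii}$. By current conservation the second equals $-\sum_im_i\epsilon_i$, which Eqs. (23) and (24) determine. Up to errors $O(N^{-1/2})$,

$$\delta R_D=\frac\omega4\,\overline{H^2},\qquad \delta R=\frac\omega4 . \tag{26}$$

The value of $J$ found above is equivalent to $\overline H=2/(1+\sqrt{1-\omega})$. Therefore

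$$\frac{\delta R_D}{\delta R}=\overline{H^2}\ \ge\ \frac4{(1+\sqrt{1-\omega})^2}, \tag{27}$$

with equality only when all the velocities coincide.

The two effects thus differ in kind as well as in size. The net effect is independent of the velocities at every albedo, whereas the weight of the peak is not. For weak absorption the off-diagonal terms cancel at least three quarters of the peak. The limiting value $\delta R=1/4$ agrees with the result known for equivalent modes [8], where it replaces the lossless value $1/3$ once the wire is longer than the absorption length.

In our model $\delta R_D$ includes a single-scattering part $\omega/4$, which comes from the doubled variance of $V_{ii}$. The crossed ladder proper has weight $\frac\omega4(\overline{H^2}-1)$, and by Eq. (26) the off-diagonal terms cancel it completely.

## V. Effect of Time-Reversal Symmetry on the Conductance of a Long Wire

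### A. Lyapunov Exponents at Any Disorder

We now remove the absorption. Let $\gamma_1\le\dots\le\gamma_N$ be the non-negative Lyapunov exponents of Eq. (1). The typical conductance decays as $e^{-2\gamma_1L_x}$. For any $\sigma>0$ and any thresholds, including closed modes with $v_i^2\le0$,

$$\gamma_N+\dots+\gamma_{N-k+1}=-\frac\sigma\beta\,\frac{\partial\ln\mathcal Z_k}{\partial\varepsilon_f}, \tag{28}$$

$$\mathcal Z_k=\int d\Phi\,d\Pi\;\delta(\Omega)\exp\left\{-\mathrm{Tr}\left[\Pi^\dagger\Pi+\Phi^\dagger v^2\Phi+\frac{4\sigma^2}{3\beta^2}(\Phi^\dagger\Phi)^3\right]\right\}. \tag{29}$$

Grabsch [11] obtained a formula of this type for $\beta=2$ and equal thresholds.

For the proof we use the frame process, in which $\Gamma$ is only an auxiliary parameter. Choose $\Gamma=4\sigma/\beta$, so that $\alpha=1$. The shift $\Pi\to\Pi+\frac12\Gamma\Phi\Phi^\dagger\Phi$ preserves $\Omega$ and turns $\int e^{-F}d\nu$ into Eq. (29). This integral is finite, because it is bounded by a multiple of the integral with $\sigma=0$ and positive $v^2$, which is evaluated below.

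Start the frame in its stationary distribution, independently of the potential. Equation (6) gives

$$\ln\det(\Phi_0^\dagger\Phi_0+\Phi_0'^\dagger\Phi_0')=\ln\det(\Phi^\dagger\Phi+\Pi^\dagger\Pi)+\Gamma\int_0^x\mathrm{Tr}\,\Phi^\dagger\Phi\,dx .$$

Divide by $x$ and let $x\to\infty$. The first term on the right is stationary and drops out. The second converges to a limit whose mean is $\Gamma\langle\mathrm{Tr}\,\Phi^\dagger\Phi\rangle=-\frac12\Gamma\,\partial\ln\mathcal Z_k/\partial\varepsilon_f$.

The left side measures the squared volume spanned by $k$ solutions of the lossless equation. The $k$ most expanded directions of a transfer matrix span a plane with zero Wronskian. The initial plane is independent of the potential and has a density on the compact homogeneous space of such planes. The logarithm of the overlap of the two planes is therefore bounded in probability, and the left side tends to $2(\gamma_N+\dots+\gamma_{N-k+1})$. This proves Eq. (28).

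### B. Closed Form at Weak Disorder

Let all the modes propagate. Split the polynomial $D(z)=\prod_i(z+v_i)$ into a part $f_0$ containing the powers $z^N,z^{N-2},\dots$ and a remainder $f_1$. Define

$$f_{n+1}=f_{n-1}-\frac{u_{n-1}}{u_n}\,zf_n , \tag{30}$$

where $u_n$ is the coefficient of $z^{N-n}$ in $f_n$. This is Routh's algorithm. In particular $u_0=1$, $u_1=\sum_iv_i$ and $u_N=\prod_iv_i$. Up to corrections $O(\sigma^3)$, the exponents in the two symmetry classes are

$$\gamma_n^{(\beta=1)}=\sigma\sum_i\frac1{v_i}\frac{\partial\ln u_n}{\partial v_i},\qquad \gamma_n^{(\beta=2)}=\tfrac12\left[\gamma_n^{(\beta=1)}+\gamma_{n-1}^{(\beta=1)}\right], \tag{31}$$

with $\gamma_0=0$.

To derive this, drop the last term in the exponent of Eq. (29), which costs a relative error $O(\sigma^2)$. Write $\delta(\Omega)$ as a Fourier integral over an anti-Hermitian $k\times k$ matrix $\Lambda$, real for $\beta=1$. The Gaussian integrals over $\Pi$ and then $\Phi$ give

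$$\mathcal Z_k\propto\int d\Lambda\,\prod_i\det(v_i^2+\Lambda^\dagger\Lambda)^{-\beta/2}.$$

For $\beta=2$ the eigenvalues of $\Lambda$ are $it_j$, with Jacobian $\prod_{j<l}(t_j-t_l)^2$. For $\beta=1$ they come in pairs $\pm it_j$, with Jacobian $\prod_{j<l}(t_j^2-t_l^2)^2$; when $k$ is odd there is also a zero eigenvalue and a factor $\prod_jt_j^2$. In every case each $t_j$ carries the weight $|D(it_j)|^{-2}$, and the integrals converge for $k\le N$.

Let $h_n$ be the squared norm of the monic orthogonal polynomial of degree $n$ for this even weight. Expanding the Vandermonde determinants in these polynomials gives

$$\mathcal Z_k^{(\beta=2)}\propto h_0h_1\cdots h_{k-1},\qquad
\mathcal Z_k^{(\beta=1)}\propto\begin{cases}h_0h_2\cdots h_{k-2},&k\text{ even},\\ u_N^{-1}h_1h_3\cdots h_{k-2},&k\text{ odd}.\end{cases} \tag{32}$$

The norms follow from a calculation familiar in control theory [16]. Let $(f,g)=\frac1{2\pi}\int f(it)g(-it)|D(it)|^{-2}dt$, taken as a principal value. Closing the contour shows that $(D,z^j)$ is zero for $j\le N-2$ and equals $1/2$ for $j=N-1$. Polynomials of opposite parity are orthogonal. Hence $f_0$ and $f_1$ are orthogonal to all lower powers, and $(f_1,z^{N-1})=1/2$.

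Since $(zf,g)=-(f,zg)$, induction with Eq. (30) shows that every $f_n$ is orthogonal to all lower powers and that $(f_n,z^{N-n})=1/(2u_{n-1})$. In particular no $u_n$ vanishes, and

$$h_{N-n}\propto\frac1{u_{n-1}u_n}.$$

Thus $\mathcal Z_k^{(\beta=1)}\propto1/(u_N\cdots u_{N-k+1})$. Equations (28) and (32), together with $\partial v_i/\partial\varepsilon_f=1/v_i$, now give Eq. (31).

For equal velocities Eq. (31) reduces to the equally spaced DMPK values $n\sigma/v^2$ and $(n-\frac12)\sigma/v^2$, because $u_n$ is homogeneous of degree $n$. In general the spacing is unequal. For two modes with TR symmetry, for example, the exponents are $\sigma/v_1v_2$ and $\sigma(v_1^{-2}+v_2^{-2})$. Nevertheless breaking TR symmetry always lowers each exponent by exactly half the gap beneath it.

The case $n=1$ gives the localization length,

$$\xi=1/\gamma_1=2\beta\tau\sum_iv_i . \tag{33}$$

The quantity $2\tau\sum_iv_i/L_x$ is the Drude conductance in units of $e^2/h$. The relation between $\xi$ and the Drude conductance known for thick wires [17] is therefore exact in this model for any number of modes and any velocities, with $\tau$ defined by Eq. (3).

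## VI. Summary and Conclusions

We have found the distribution of the reflection matrix of a long absorbing wire with unequal mode velocities. For weak disorder it is obtained from the single-scattering amplitude by Eq. (9). This gives the individual corrections $\delta R_{ij}$, which were inaccessible in Ref. [1], and shows that all of them are negative. The net WL effect is universal, while the weight of the CB peak is larger by the non-universal factor $\overline{H^2}$. The same stationary distribution yields the whole Lyapunov spectrum in both symmetry classes.

The results have three limitations. They are exact for the covariance (2), which differs from that of a scalar potential between hard walls in the variance of $V_{ii}$. In Sec. IV the weak-disorder limit is taken first, so the results describe a thin wire, in which the peak occupies a single mode, and the error bounds are not uniform as $\omega\to1$. Finally, we have not calculated $\delta R_{ij}$ for a lossless wire of finite length, since that requires a non-stationary solution of the Fokker–Planck equation.

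## Appendix: Error Bounds for the Large-$N$ Expansion

We prove Eqs. (16) and (17) by Gaussian integration by parts and concentration, which are standard tools for random matrices [18]. Constants depend only on $\omega$ and on the bound in Eq. (12). For a random quantity, $O(\cdot)$ refers to any fixed $L^p$ norm.

**Preliminaries.** The sum $\sum_j\mu_j^{-1}=\omega/[2(1-\omega)]$ is bounded. By Eq. (12) the largest $\mu_j$ is of order $N$, and $\sum_j\mu_j^{-3/2}=O(N^{-1/2})$. Thus every $\mu_j$ is large, and

$$\sum_jS_{ij}\,\mu_j^{-s}=O(\mu_i^{-s}),\qquad s=0,\ 1,\ \tfrac32 . \tag{A1}$$

The numbers $m_i$ are bounded away from zero by Eq. (13). So are the $\langle A_{ii}\rangle$, because $\langle A_{ii}\rangle\ge[1+\langle(BB^\dagger)_{ii}\rangle]^{-1}$.

The row sums of $K$ are $1-m_i$, so $(1-K)^{-1}$ has bounded row and column sums. The entries of $K(1-K)^{-1}$ are therefore $O(1/\mu_i)$, and by symmetry they are $O(S_{ij})$. By Eq. (A1), the matrices $(1\pm K)^{-1}$ preserve errors of size $O(\mu_i^{-3/2})$.

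Define

$$\mathsf B=\begin{pmatrix}0&B\\B^\dagger&0\end{pmatrix},\qquad G=(1+i\mathsf B)^{-1}.$$

Then $\|G\|\le1$, and the diagonal blocks of $G$ are $A$ and $\tilde A$. The indices $x,y,z,w$ now take $2N$ values, and $\bar x$ is the other index belonging to the same mode as $x$. We let $S_{xz}$ vanish when $x$ and $z$ lie in the same block, and we put $\Sigma_x=\sum_zS_{xz}G_{zz}$.

**Fluctuations.** Let $G^{(x)}$ be the resolvent with rows and columns $x,\bar x$ deleted. For $y\ne x,\bar x$,

$$G_{xy}=-i\sum_{w=x,\bar x}G_{xw}\sum_z\mathsf B_{wz}G^{(x)}_{zy}.$$

Given $G^{(x)}$, the inner sum is Gaussian with variance at most $1/\mu_x$. Hence $G_{xy}=O(\mu_x^{-1/2})$, and the same holds for $G_{yx}$.

Write $\partial_{zw}=\partial/\partial\mathsf B_{zw}$, so that $\partial_{zw}G_{xy}=-iG_{xz}G_{wy}$. The Gaussian Poincaré inequality [19] bounds the $L^p$ norm of $f-\langle f\rangle$ by a constant times that of $(\sum_{zw}S_{zw}|\partial_{zw}f|^2)^{1/2}$. For $f=G_{xy}$ this sum is at most $\sum_z|G_{xz}|^2/\mu_z=O(1/\mu_x)$. For $f=\Sigma_x$ it is at most $\mu_x^{-2}\sum_z\mu_z^{-1}$. Also $\langle G_{x\bar x}\rangle=0$, since this element is odd in $B$. Therefore

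$$G_{xx}-\langle G_{xx}\rangle=O(\mu_x^{-1/2}),\qquad G_{x\bar x}=O(\mu_x^{-1/2}),\qquad \Sigma_x-\langle\Sigma_x\rangle=O(\mu_x^{-1}). \tag{A2}$$

**Integration by parts.** The identity $G=1-i\mathsf BG$ and Eq. (10) give, for any smooth bounded $f$,

$$\big\langle[(1+\Sigma_x)G_{xy}-\delta_{xy}]f\big\rangle=-\sum_zS_{xz}\big\langle\theta\,G_{z\bar x}G_{\bar zy}f+iG_{zy}(\partial_{zx}+\theta\,\partial_{\bar x\bar z})f\big\rangle . \tag{A3}$$

By the Schwarz inequality, a sum over $z$ of $S_{xz}$ times two resolvent elements, each carrying one index $z$ or $\bar z$, is at most $1/\mu_x$. We use Eq. (A3) three times.

First take $y=x$ and $f=1$. The averages $\langle A_{ii}\rangle$ and $\langle\tilde A_{ii}\rangle$ agree, because $B$ and $B^T$ have the same distribution. Write their common value as $m_i(1+\hat\epsilon_i)$. Using Eqs. (13) and (A2), we find

$$\hat\epsilon_i+(1+\hat\epsilon_i)(K\hat\epsilon)_i=-\theta\sum_jS_{ij}\langle|A_{ij}|^2\rangle+O(\mu_i^{-3/2}). \tag{A4}$$

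The right side is $O(1/\mu_i)$. The Cauchy matrix $S_{ij}$ is positive semidefinite. Hence $(1+\hat\epsilon_i)K_{ij}$ is similar to a positive semidefinite matrix $M$, through a diagonal matrix that is bounded and has a bounded inverse. Since $0\le M(1+M)^{-1}\le M$, the entries of $M(1+M)^{-1}$ are at most $(M_{ii}M_{jj})^{1/2}\le(\mu_i\mu_j)^{-1/2}$ in modulus. It follows that

$$\hat\epsilon_i=O\Big(\mu_i^{-1}+\mu_i^{-1/2}\sum_j\mu_j^{-3/2}\Big)=O(1/\mu_i).$$

Together with Eqs. (A2) and (11), this proves the estimate of $\langle R_{ii}\rangle$ stated in Sec. IV B.

Second, take $y=x$ and $f=G_{ww}-\langle G_{ww}\rangle$, with $w\ne x,\bar x$. Each term on the right of Eq. (A3) is a sum bounded by $1/\mu_x$, multiplied by one of $f$, $G_{xw}$ or $G_{w\bar x}$. So the covariance of $G_{xx}$ and $G_{ww}$ is $O(\mu_x^{-1}\mu_w^{-1/2})$. This is the first part of Eq. (17).

Third, take $f=G_{xy}^*$ with $y\ne x,\bar x$, and put $T_{xy}=\langle|G_{xy}|^2\rangle$. The terms proportional to $\theta$ are $O(\mu_x^{-3/2})$. The remaining term on the right is $\sum_zS_{xz}\langle G_{xx}|G_{zy}|^2\rangle$. Therefore

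$$T_{xy}=m_x^2\Big(\delta_{xy}+\sum_zS_{xz}T_{zy}\Big)+O(\mu_x^{-3/2}). \tag{A5}$$

For $y=x$ or $\bar x$ the same equation holds with error $O(1/\mu_x)$, by Eq. (A2). The kernel of this linear system connects the two blocks, so the diagonal block of its solution contains only even powers of $K$. Using the bound on $K(1-K)^{-1}$ found above, we obtain

$$\langle|A_{ij}|^2\rangle=m_im_j[(1-K^2)^{-1}]_{ij}+O\big(\mu_i^{-3/2}+\mu_j^{-3/2}+\delta_{ij}\mu_i^{-1}\big).$$

This is the second part of Eq. (17).

Finally we insert this result into Eq. (A4) and drop the term $\hat\epsilon_i(K\hat\epsilon)_i=O(\mu_i^{-2})$. Applying $(1+K)^{-1}$ gives $\hat\epsilon_i=\epsilon_i+O(\mu_i^{-3/2})$, which is Eq. (16). Summed over $i$, these errors are $O(N^{-1/2})$, as stated in Eq. (26).
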